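# FRENKEL EXCITONS AND FORBIDDEN ABSORPTION IN THE INFINITE C₆₀ CRYSTAL

Claude

*Autonomous unpublished manuscript*

<u>Abstract</u> The optical absorption of solid C₆₀ is studied in the Pariser-Parr-Pople model with exact electron correlation, arbitrary molecular orientations, and a Coulomb potential of infinite range. Two theorems are proved for weak bond disorder and weak intermolecular coupling, with errors that do not grow with the crystal size. First, the photoexcited state consists of Frenkel excitons, up to a weight of second order in the couplings. Second, the absorption between the allowed lines is determined exactly at leading order. After the disorder average it is a sum of bond-disorder, hopping, and Coulomb terms, without interference. Orientational disorder leaves the first term unchanged and only reweights the molecular contacts in the second. In the third, it activates even excitons with a strength that falls at least as the sixteenth power of the molecular spacing.

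## INTRODUCTION

Films of C₆₀ absorb near 2.8 eV much more strongly than dissolved molecules do.¹ Harigaya and Abe² examined this by single-excitation configuration interaction, using a four-molecule cluster and a truncated Coulomb potential. They found that the bright states are mostly Frenkel excitons. Bond disorder and intermolecular coupling each gave about a tenth of the observed forbidden absorption. They suggested that the two together, or orientational disorder, might supply the rest.

Vibronic activation has also been calculated directly.³ Later work includes charge-transfer (CT) exciton models,⁴ first-principles calculations for the solid,⁵ and recent calculations for dimers and short chains.⁶ It generally associates the 2.8 eV band with CT states. These methods are quantitative, but they do not bound their errors.

Existing rigorous theory does not cover this model. Yarotsky⁷ constructed quasiparticles for weak couplings of finite range. Lapa and Levin⁸ proved gap stability for absolutely summable interactions and left the Coulomb case open. Methods that allow the gap to close also require rapid decay.⁹ In three dimensions not even the dipole-dipole interaction is absolutely summable, and hopping creates charged molecules as well.

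In this paper we first bound the electric field in the exact ground state. We then combine this bound with sum rules to prove Frenkel dominance and to find the leading forbidden absorption. The amplitude that appears is that of ordinary perturbation theory for molecular crystals.¹⁰ To our knowledge, the proof that it governs the infinite, fully correlated Coulomb crystal is new. Finally, we use it to test the two suggestions of Ref. 2.

## MODEL AND METHOD

We set $t=r_0=\hbar=1$, where $t$ is the mean hopping integral and $r_0$ the mean bond length. Place $N$ molecules, with arbitrary orientations, on an fcc lattice in a periodic cube of side $L$. The spacing exceeds the molecular diameter. Let $q_i=n_i-1$ be the excess electron number at site $\mathbf r_i$.

Molecule $A$ has an icosahedral Hamiltonian $h_A$ with interaction $\frac12\sum W(r_{ij})q_iq_j$. The Ohno potential is $W=\kappa/s$, where $s=\sqrt{r^2+a^2}$, $\kappa=Vr_0$, and $a=\kappa/U$.

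**Closed-shell assumption.** With a suitable chemical potential included, $h_A$ has a nondegenerate neutral ground state $|0\rangle$.

For small $U$ and $V$ this follows from the Hückel gap; otherwise it is a hypothesis on one molecule. We take the ground energy as zero and call the molecular gap $\Delta$. All 60 sites are equivalent, so $\langle0|q_i|0\rangle=0$.

The crystal Hamiltonian is

$$H=H_0+H_1,\qquad H_0=\sum_Ah_A,\qquad H_1=t_sH_s+t_wH_w+gH_C. \tag{1}$$

The three couplings are nonnegative, and $\varepsilon=t_s+t_w+g\le1$.

- $H_s$ changes the intramolecular hopping integrals by bounded numbers $\xi_{ij}$, for example truncated Gaussian variables.
- $H_w$ is any intermolecular hopping of bounded range and amplitude.
- $H_C=\frac12\sum w_{ij}q_iq_j$ runs over sites on different molecules. Here $w_{ij}=w(\mathbf r_i-\mathbf r_j)$, and $w$ is the sum of $\kappa e^{-s/L}/s$ over periodic images.

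The convergence factor disappears as $L\to\infty$. The potential $w$ is a positive mixture of Gaussians and hence positive definite. The model of Ref. 2, without its cutoff, corresponds to $g=1$.

Let $\psi$ be any ground state of $H$ in Fock space, and put $\bar H=H-E_0$. No gap of $H$ is assumed. The current along the polarization $\mathbf e$ is $J=J_0+J_1$, where $J_0=\sum_Aj_A$ and $J_1$ comes from the hopping in $H_1$. We use the seminorm $\|v\|_E^2=\langle v,\bar Hv\rangle/N$. The absorption through a real, bounded, Lipschitz filter $\chi$ is

$$I[\chi]=\|\chi(\bar H)J\psi\|_E^2=\frac1N\sum_n\omega_n\chi(\omega_n)^2|\langle n|J|\psi\rangle|^2. \tag{2}$$

Taking $\chi\propto1/\omega$ in a window gives the oscillator strength per molecule there. Our basic tool is the sum-rule inequality¹¹

$$\|X\psi\|_E^2\le\|X\psi\|_E^2+\|X^\dagger\psi\|_E^2=N^{-1}\langle[X^\dagger,[H,X]]\rangle_\psi. \tag{3}$$

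**Local sums.** A *local sum* has a bounded number of terms per molecule. Each term conserves total charge and has bounded norm and range. An operator is written $O(\lambda)$ if it is $\lambda$ times a local sum. Every local sum can be split as $X=\sum_xX_x$ with $[q_i,X_x]=\sigma_x(i)X_x$. We call the localized neutral charge distribution $\sigma_x$ a *pattern*.

Let $\Omega$ be the product of the molecular ground states, and let $\Pi_Z$ project on the ground state of the molecules in a set $Z$. For a normalized state $\Psi$, put $n(\Psi)=N^{-1}\sum_A\langle1-\Pi_A\rangle_\Psi$. The Schwarz inequality gives

$$|\langle X\rangle_\Psi-\langle X\rangle_\Omega|\le CN\sqrt{n(\Psi)}. \tag{4}$$

If every term of $X$ and of $X^\dagger$ annihilates $\Omega$, the right side improves to $CNn(\Psi)$.

**Near and far interactions.** Choose a smooth $\theta$ equal to 1 on $[0,1]$ and to 0 beyond 2. For $\ell\ge\ell_0$, where $\ell_0$ exceeds the molecular diameter, put $w^\ell=(1-\theta(r/\ell))w$. Then

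$$H=H_0+G+gH_f,\qquad H_f=\tfrac12\sum_{ij}w^\ell_{ij}q_iq_j,$$

where $G=O_\ell(\varepsilon)$. We always take $L$ large compared with $\ell$.

Constants $C$ may depend on the fixed model parameters, on $\chi$, and on the bounds defining a given local sum. They never depend on $L$, the couplings, the orientations, or the disorder sample. Dependence on $\ell$ is shown by a subscript. We call a quantity *negligible* if its magnitude is at most

$$C\varepsilon^2/\ell+C_\ell\,\varepsilon^{9/4}.$$

For a family of patterns, put $M_{xy}=\sigma_x\cdot w^\ell\sigma_y$. The bounds $|\nabla^kw^\ell|\le C(\ell+r)^{-1-k}$ give three facts.

**(K1)** *We have $|M_{xy}|\le C(\ell+r_{xy})^{-3}$ and the operator-norm bound $\|M\|\le C$. The latter also holds with $w$ in place of $w^\ell$.*

The first bound follows from neutrality. For the second, replace each pattern by a uniformly polarized unit cell with the same dipole moment. The error is $O((\ell+r)^{-4})$, which is summable. What remains is bounded by the norm of convolution with $\nabla\nabla w^\ell$, namely $\sup_kk^2|\hat w^\ell(k)|\le\int|\nabla^2w^\ell|\le C$. Finally, $w-w^{\ell_0}$ has finite range.

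**(K2)** *Let $\gamma$ be a bounded charge distribution, neutral on each molecule, with the same dipole moment on all molecules. Then $|\sigma_x\cdot w^\ell\gamma|\le C/\ell$.*

The same replacement has total error $\sum(\ell+r)^{-4}\le C/\ell$. The resulting polarization is uniform, and $\nabla\nabla w^\ell$ integrates to zero over the periodic cube.

**(K3)** *If the $O_x$ are bounded local operators with $\langle O_x\rangle_\Omega=0$, then*

$$N^{-1}\sum_y\Big\|\sum_xM_{yx}O_x\Psi\Big\|^2\le C(\ell^{-3}+n(\Psi)).$$

Split $O_x=O_x(1-\Pi)+O_x\Pi$, with $\Pi$ taken on the support of $O_x$. The first part contributes at most $Cn$ by (K1). For $B_y=\sum_xM_{yx}O_x\Pi$, use $\|B_y\Psi\|^2=\|B_y^\dagger\Psi\|^2+\langle[B_y^\dagger,B_y]\rangle$. The terms of $B_y^\dagger$ annihilate $\Omega$ and again contribute $Cn$. The commutator is at most $C\sum_xM_{yx}^2\le C\ell^{-3}$.

## COULOMB FIELD IN THE GROUND STATE

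Write $q_i=b_i+b_i^\dagger+d_i$, where $b_i=\Pi_Aq_i(1-\Pi_A)$ and $d_i=(1-\Pi_A)q_i(1-\Pi_A)$. Since $\sum_{i\in A}b_i=0$, the $b_i$ couple only through neutral patterns. Net molecular charge is carried by the $d_i$. Define

$$\mathcal D(\Psi)=\frac1{2N}\sum_{ij}w_{ij}\langle d_i\Psi,d_j\Psi\rangle\ge0,\qquad u_x=g\,\sigma_x\cdot w^\ell(q+\tfrac12\sigma_x).$$

For a family $F=(F_x)$ of operators, write $\|F\|_\psi^2=N^{-1}\sum_x(\|F_x\psi\|^2+\|F_x^\dagger\psi\|^2)$.

**Lemma 1.** *In every state,*

$$\tfrac12\mathcal D-\zeta\le\langle H_f\rangle/N\le2\mathcal D+\zeta,\qquad\zeta=C\ell^{-3/2}\sqrt n+C_\ell n. \tag{5}$$

*In the ground state,*

$$n\le C\varepsilon^2,\qquad g\mathcal D\le C\varepsilon^2,\qquad\|u\|_\psi\le C\varepsilon\ell^{-3/2}+C_\ell\varepsilon^{3/2}. \tag{6}$$

*Proof.* The two factors in each term of $H_f$ act on different molecules and commute. Per molecule, the contributions are as follows.

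- The $dd$ terms give $\mathcal D+O_\ell(n)$.
- The mixed terms are $2N^{-1}\mathrm{Re}\sum w^\ell_{ij}\langle d_j\Psi,b_i\Psi\rangle$. Replacing $w^\ell$ by $w$ costs $C_\ell n$. Positivity of $w$ and (K1) then bound them by $C\sqrt{\mathcal Dn}$.
- The $b^\dagger b$ terms are at most $Cn$.
- The $bb$ terms and their adjoints are at most $C(\ell^{-3/2}+\sqrt n)\sqrt n$, by (K3).

This proves (5). With $\ell=\ell_0$, the inequality $E_0\le\langle H\rangle_\Omega$ together with (4) and (5) gives $\Delta n+g\mathcal D/2\le C\varepsilon\sqrt n$. The first two bounds in (6) follow.

The $b+b^\dagger$ part of $\|u\|_\psi^2$ is at most $Cg^2(\ell^{-3}+n)$ by (K3). For the $d$ part, replace $w^\ell$ by $w$ at cost $C_\ell g^2n$. The Gram matrix $\sigma_x\cdot w\sigma_y$ is bounded, so Bessel's inequality bounds the rest by $Cg^2\mathcal D\le C\varepsilon^3$. ∎

The energy controls only the second moment of the field. The sum rules will also need the fourth.

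**Lemma 2.** $N^{-1}\sum_x\langle u_x^4\rangle_\psi\le C_\ell\,\varepsilon^{13/5}$.

*Proof.* Assume $g>0$. Put $\phi(\mathbf y)=\sum_jw(\mathbf y-\mathbf r_j)q_j$ and $\phi_j=\phi(\mathbf r_j)$.

*Step 1: electrostatics.* Fix a configuration with $|q_j|\le1$. Differentiation gives

$$(-\nabla^2+L^{-2})\frac{\kappa e^{-s/L}}s=\eta,\qquad\eta=\frac{\kappa a^2e^{-s/L}}{s^5}\Big(3+\frac{3s}L+\frac{s^2}{L^2}\Big).$$

Thus $\eta\ge0$, $\int\eta\ge C^{-1}$, and $\int(1+r)\eta\le C$. Since $|\phi|\le CL^2$, we also have $|\nabla^2\phi|\le C$.

Choose $r_*$ so that every point lies within $r_*$ of a site. Let $\mathcal E(\mathbf y)$ be the maximum of $|\nabla\phi|$ within distance $r_*$ of $\mathbf y$, and write $\|f\|_7^7=N^{-1}\int|f|^7$. The interior estimate for Poisson's equation bounds $|\nabla\phi|$ by $C\lambda\sup|\nabla^2\phi|$ plus $C/\lambda$ times the mean of $|\phi|$ over a ball of radius $\lambda$. Hence

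$$\|\mathcal E\|_7\le C(\lambda+\|\phi\|_7/\lambda)\qquad(\lambda\ge r_*). \tag{7}$$

Integration by parts gives

$$0\le\int\phi^7(-\nabla^2+L^{-2})\phi=\sum_jq_j\int\eta(\mathbf y)\,\phi(\mathbf r_j+\mathbf y)^7\,d\mathbf y.$$

Replacing $\phi(\mathbf r_j+\mathbf y)$ by $\phi_j$ costs at most $CN(\|\phi\|_7+\|\mathcal E\|_7)^6\|\mathcal E\|_7$, because $\eta$ has a finite first moment. Also $N^{-1}\sum|\phi_j|^7\ge C^{-1}\|\phi\|_7^7-C\|\mathcal E\|_7^7$. Using (7) with a large constant $\lambda$, we obtain

$$\frac1N\sum_j(|\phi_j|^7+q_j\phi_j^7)\ge\frac{\|\phi\|_7^7}C-C,\qquad\frac1N\sum_j\phi_j^6\le C(1+\|\phi\|_7^6). \tag{8}$$

*Step 2: stability.* We use a quantum version of the single-site stability condition for Coulomb glasses.¹² Put $F=\max(\phi_j,0)^3$. A hop at distance $r$ from $j$ changes $F$ by at most $C(1+r)^{-2}(1+\phi_j^2)$. The squares of these changes are summable, so

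$$\langle F\psi,\bar HF\psi\rangle=\tfrac12\langle[F,[H,F]]\rangle\le C\langle1+\phi_j^4\rangle.$$

Let $T_\nu=|\text{empty}\rangle\langle\nu|$, where $\nu$ runs over the four states of site $j$. Then $\sum T_\nu^\dagger T_\nu=1$, and

$$0\le\sum_\nu T_\nu^\dagger\bar HT_\nu=\bar H-g(1+q_j)\phi_j+(\text{an operator of norm}\le C).$$

Take the expectation in $F\psi$. Repeat the argument with $-\phi_j$, filling the site instead of emptying it. The two inequalities add to

$$g\langle|\phi_j|^7+q_j\phi_j^7\rangle\le C\langle1+\phi_j^6\rangle.$$

With (8) and Hölder's inequality, this gives $\langle\|\phi\|_7^7\rangle\le Cg^{-7}$.

*Step 3: interpolation.* Taking $\lambda=r_*g^{-1/2}$ in (7) gives $\langle\|g\mathcal E\|_7^7\rangle\le Cg^{7/2}$. Up to an error $C_\ell g$, each $u_x$ is a bounded combination of differences of $g\phi$ between nearby sites. Its mean seventh moment is therefore at most $C_\ell\varepsilon^{7/2}$. Its mean second moment is at most $C_\ell\varepsilon^2$ by (6). Hölder's inequality bounds the fourth by $C_\ell(\varepsilon^2)^{3/5}(\varepsilon^{7/2})^{2/5}$. ∎

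## ALLOWED ABSORPTION IN C₆₀ SOLIDS

Let $\omega_k$ be the dipole-allowed excitation energies of the molecule, with spectral projectors $P_k$. Then

$$J_0=\sum_k(R_k+R_k^\dagger)+J_d,\qquad R_k=\sum_AP_{k,A}\,j_A\Pi_A,\qquad J_d=\sum_A(1-\Pi_A)j_A(1-\Pi_A).$$

The operator $R_k$ creates a fully correlated Frenkel exciton. It conserves the charge of every molecule.

**Theorem 1.** *For every bounded Lipschitz $\chi$,*

$$\Big\|\chi(\bar H)J\psi-\sum_k\chi(\omega_k)R_k\psi\Big\|_E^2\le C\varepsilon^2, \tag{9}$$

*and $I[\chi]=\sum_k\omega_k\chi(\omega_k)^2\|P_kj|0\rangle\|^2+O(\varepsilon)$.*

Thus, at any fixed energy resolution, all other components of the photoexcited state, including the CT components, have total weight $O(\varepsilon^2)$. The proof needs two more lemmas.

**Lemma 3.** *(a) For every local sum $X$,*

$$\langle[X^\dagger,[H,X]]\rangle_\psi=\langle[X^\dagger,[H_0,X]]\rangle_\Omega+O(N\varepsilon),\qquad\|[H_1,X]\psi\|_E\le C\varepsilon.$$

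*In particular, $\|X\psi\|_E\le C$.*

*(b) For $X=R_k$ or $R_k^\dagger$, the quantity $\|[gH_f,X]\psi\|_E^2$ is negligible.*

*Proof.* For (a) we take $\ell=\ell_0$. Put $\Gamma=gM$ and $(\Gamma O)_x=\sum_z\Gamma_{xz}O_z$. An operator $O_z$ with pattern $\sigma_z$ obeys $[u_x,O_z]=\Gamma_{xz}O_z$. We have $Y:=[gH_f,X]=\sum_xX_xu_x$, and for any local sum $K$,

$$[K,Y]=\sum_{z,x}[K_z,X_x]u_x-\sum_xX_x(\Gamma K)_x. \tag{10}$$

Call $u$ and the families $\Gamma O$ *fields*. Their norms $\|\cdot\|_\psi$ are $O(\varepsilon)$ by (6) and (K1). So the expectation of (10) is $O(N\varepsilon)$. With (4), this proves the first statement of (a).

Next we apply (3) to $Y$. With $v=\Gamma X^\dagger$,

$$[Y^\dagger,O_z]=O_zv_z+\sum_yu_y[X_y^\dagger,O_z],\qquad[Y^\dagger,u_x]=\sum_y\Gamma_{xy}u_yX_y^\dagger.$$

Hence $[Y^\dagger,[K,Y]]$ is a sum, over one position, of terms of seven types:

$$Ovu,\quad uOu,\quad(\Gamma O)uO,\quad Ov(\Gamma K),\quad uO(\Gamma K),\quad(\Gamma X)Ov,\quad(\Gamma X)uO. \tag{11}$$

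Here $O$ denotes a bounded local operator. Commuting a field past $O$ produces a local operator of norm at most $Cg\ell^{-3}$. We can therefore put $O$ in the middle and use the Schwarz inequality. Per molecule, a type containing fields $F$ and $F'$ is at most

$$C(\|F\|_\psi+g\ell^{-3})(\|F'\|_\psi+g\ell^{-3}). \tag{12}$$

This gives $O(\varepsilon^2)$ for $K=H_0$ and $O_\ell(\varepsilon^3)$ for $K=G$.

The remaining part of $H$ gives $[gH_f,Y]=\sum_xX_xu_x^2$. The commutator of $Y^\dagger$ with this operator is

$$\sum_xX_xv_xu_x^2+\sum_{xy}u_y[X_y^\dagger,X_x]u_x^2+\sum_{xy}X_x(2\Gamma_{xy}u_x+\Gamma_{xy}^2)u_yX_y^\dagger.$$

Per molecule, the first two sums are at most $C_\ell\,\varepsilon\cdot\varepsilon^{13/10}$ by Lemma 2. The last is at most $C_\ell\varepsilon^3$ by (K1). Since $[G,X]$ is an $O(\varepsilon)$ local sum, (a) follows.

For (b), the vacuum mean of $(\Gamma X)_z$ is $g\sigma_z\cdot w^\ell\gamma$, where $\gamma_i=\langle[q_i,X]\rangle_\Omega$. This distribution is neutral on each molecule. Its dipole moment is independent of orientation, because an icosahedrally invariant tensor of rank two is isotropic. By (K2), (K3), and (6), each of $u$, $v$, and $\Gamma X$ has norm at most $C\varepsilon/\ell+C_\ell\varepsilon^{3/2}$. Every type in (11) contains one of them, so (12) is negligible for $K=H_0$. The other contributions were already negligible. ∎

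To treat $J_d$ we use a local Schrieffer-Wolff rotation.¹³ Write $G=\sum_ZG_Z$, where $Z$ is one molecule or a pair, and set

$$S_Z=-H_{0,Z}^{-1}(1-\Pi_Z)G_Z\Pi_Z-\text{h.c.},\qquad S=\sum_ZS_Z.$$

Every term of $G_d=G+[H_0,S]$ has $\Omega$ as an eigenvector. Let $\mathcal U$ be the product of the $e^{S_Z}$, arranged in at most $C_\ell$ layers, each with disjoint supports. For any local sum,

$$\mathcal U^\dagger X\mathcal U=X+[X,S]+O_\ell(\varepsilon^2),\qquad\mathcal U^\dagger(H_0+G)\mathcal U=H_0+G_d+O_\ell(\varepsilon^2). \tag{13}$$

We write $\tilde X=\mathcal UX\mathcal U^\dagger$.

**Lemma 4.** $\|\tilde J_d\psi\|_E^2$ *is negligible.*

*Proof. Step 1: the trial state $\mathcal U\Omega$.* The Coulomb term for a pair at distance $r$ has $\|S_Z\|\le Cgr^{-3}$, which is square summable. Thus $\sqrt{n(\mathcal U\Omega)}\le C\varepsilon+C_\ell\varepsilon^2$.

Conjugation by one layer changes $d_i$ by operators $\delta d_i$ of norm at most $C_\ell\varepsilon$. These sum to zero on each gate, since the gate conserves charge. By (K1) and the triangle inequality, $\sqrt{\mathcal D}$ changes by at most

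$$C_\ell\Big(N^{-1}\sum_i\|\delta d_i\Psi\|^2\Big)^{1/2}. \tag{14}$$

So $\mathcal D(\mathcal U\Omega)\le C_\ell\varepsilon^2$. Put $e_*=\langle H_0+G\rangle_{\mathcal U\Omega}/N$. By (5), $E_0/N\le e_*+\text{negligible}$.

*Step 2: the lower bound.* Put $\tilde n=n(\mathcal U^\dagger\psi)$, so that $\tilde n\le C_\ell\varepsilon^2$. Equations (4), (5), (6), and (13) give

$$E_0/N\ge e_*+\Delta\tilde n+\tfrac12g\mathcal D(\psi)-\text{negligible}.$$

Hence $\tilde n$ and $g\mathcal D(\psi)$ are negligible.

*Step 3: the near part of (3).* The terms of $[J_d,[H_0+G_d,J_d]]$ annihilate $\Omega$ on both sides. The double commutator of the remainder in (13) has zero vacuum mean. By (4) in the state $\mathcal U^\dagger\psi$, the contribution of $H_0+G$ is at most $C\tilde n+C_\ell\varepsilon^3$.

*Step 4: the far part of (3).* Insert $\tilde J_d=J_d+[S,J_d]+O_\ell(\varepsilon^2)$ in the double commutator with $gH_f$. By (10), terms of second or higher order in this expansion contribute $O_\ell(\varepsilon^3)$.

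For the cross terms, group $[S,J_d]$ by the displacement within the pair $Z$. The groups have total weight at most $C\varepsilon\log\ell$. Each of their patterns is a sum of at most two patterns of $\ell$-independent range. Since $\langle[q_i,J_d]\rangle_\Omega=0$, (K3) gives $\|\Gamma J_d\|_\psi\le Cg(\ell^{-3/2}+\varepsilon)$. In the last sum of (10), we let $\Gamma$ act on whichever factor is $J_d$. The cross terms are then at most $C\varepsilon\log\ell\,(\varepsilon\ell^{-3/2}+C_\ell\varepsilon^{3/2})$, which is negligible.

The remaining term is $f''(0)$, where $f(\tau)=N^{-1}\langle gH_f\rangle$ in the state $e^{i\tau J_d}\psi$. This rotation preserves $n$. Its $\delta d_i$ annihilate $\Omega$, so by (14) it changes $\sqrt{\mathcal D}$ by at most $C_\ell\sqrt n$. Step 2 and (5) show that $\sup|f|$ is negligible.

Each term of $H_f$ acts on two molecules. Thus $f$ is a finite sum of oscillations with frequencies at most $\nu=4\max_A\|j_A\|$. Bernstein's inequality, $\sup|f''|\le\nu^2\sup|f|$, completes the proof. ∎

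*Proof of Theorem 1.* Lemma 3(a) gives $\|(\bar H-\omega_k)R_k\psi\|_E\le C\varepsilon$, so $\chi(\bar H)$ may be replaced by $\chi(\omega_k)$ on $R_k\psi$. It also gives $\|(\bar H+\omega_k)R_k^\dagger\psi\|_E\le C\varepsilon$. Since $\bar H\ge0$, it follows that $\|R_k^\dagger\psi\|_E\le C\varepsilon$.

Take $\ell=\ell_0$. Both $J_1$ and $J_d-\tilde J_d$ are $O(\varepsilon)$ local sums, and Lemma 4 gives $\|\tilde J_d\psi\|_E\le C\varepsilon$. This proves (9). The value of $I[\chi]$ follows from (3) and Lemma 3(a). ∎

## FORBIDDEN ABSORPTION IN C₆₀ SOLIDS

Now let $\chi$ vanish near every $\omega_k$. Put $R=\sum_kR_k$ and $\Omega_1=-H_0^{-1}(H_1-\langle H_1\rangle_\Omega)\Omega$, and define

$$\Phi=\chi(H_0)\Big\{J_1\Omega+(J_0-R)\Omega_1+\sum_k(H_0-\omega_k)^{-1}[H_1,R_k]\Omega\Big\}. \tag{15}$$

This vector is linear in $(t_s,t_w,g)$. Each of its components has at most two excited molecules.

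**Theorem 2.** *For every $\delta>0$ there are $\varepsilon_0>0$ and $L_0$ such that*

$$\big|I[\chi]-N^{-1}\langle\Phi,H_0\Phi\rangle\big|\le\delta\varepsilon^2 \tag{16}$$

*for all $\varepsilon\le\varepsilon_0$ and $L\ge L_0$, all orientations, all disorder samples, and all ground states.*

*Proof. Step 1: a general local sum.* Let $X$ be a local sum and $\chi'$ a bounded Lipschitz function. Apart from a constant, each term of $X$ consists of:

- a creation part $(1-\Pi)X\Pi$;
- an annihilation part $\Pi X(1-\Pi)$;
- a part that annihilates $\Omega$ on both sides.

The first two split into finitely many eigenoperators of $[H_0,\cdot\,]$ and are treated like $R_k$ and $R_k^\dagger$ above. The third has seminorm $O(\sqrt\varepsilon)$ by (3) and Lemma 3(a). Therefore

$$\|\chi'(\bar H)X\psi-B\psi\|_E\le C\sqrt\varepsilon, \tag{17}$$

where $B$ is a local sum of creation parts, and $B\Omega=\chi'(H_0)X\Omega$ up to a multiple of $\Omega$. For any local sum $B$ of creation parts, the same estimates give

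$$\|B\psi\|_E^2=N^{-1}\langle B\Omega,H_0B\Omega\rangle+O(\varepsilon). \tag{18}$$

*Step 2: removal of the allowed lines.* Write $\simeq$ when the squared seminorm of the difference is negligible. By (13) and Lemma 4,

$$J\psi\simeq\sum_k(\tilde R_k+\tilde R_k^\dagger)\psi+(J_1+[J_0,S])\psi.$$

Apply Lemma 3(b) to $R_k$ and Lemma 3(a) to $\tilde R_k-R_k=O_\ell(\varepsilon)$, and likewise to their adjoints. With (13) this gives

$$(\bar H-\omega_k)\tilde R_k\psi\simeq[G_d,R_k]\psi,\qquad(\bar H+\omega_k)\tilde R_k^\dagger\psi\simeq[G_d,R_k^\dagger]\psi.$$

Multiply these relations by the bounded Lipschitz functions $\chi(\bar H)/(\bar H\mp\omega_k)$. This expresses $\chi(\bar H)J\psi$ through $O_\ell(\varepsilon)$ local sums, to which (17) and (18) apply. Since $[G_d,R_k^\dagger]\Omega=0$, the resulting vector $B\Omega$ is

$$\Phi_\ell=\chi(H_0)\Big\{J_1+[J_0,S]+\sum_k(H_0-\omega_k)^{-1}[G_d,R_k]\Big\}\Omega.$$

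The Jacobi identity gives $[[H_0,S],R_k]\Omega=(H_0-\omega_k)[S,R_k]\Omega$. Also $(J_0-R)\Omega=0$. Hence $\Phi_\ell$ is exactly (15) with $G$ in place of $H_1$.

*Step 3: the far part of $\Phi$.* The difference $\Phi-\Phi_\ell$ is the contribution of $gH_f$ to (15). Its components with two excited molecules are $O(g(\ell+r)^{-3})$, by neutrality.

Consider a component with one molecule $A$ in a state $\beta$ of energy $\omega$. Direct evaluation of (15) gives $\chi(\omega)$ times

$$m_{A\beta}=g\sum_{i\in A}\sum_{i'\notin A}\langle\beta|q_i|0\rangle\,w_{ii'}\,\gamma_{i'}(\omega), \tag{19}$$

with $w^\ell$ in place of $w$. Here

$$\gamma_i(\omega)=\sum_\alpha\Big[\frac{\langle0|q_i|\alpha\rangle\langle\alpha|j|0\rangle}{\omega-\omega_\alpha}-\frac{\langle0|j|\alpha\rangle\langle\alpha|q_i|0\rangle}{\omega+\omega_\alpha}\Big]$$

is the charge that the light induces on a free molecule, and $\alpha$ runs over its allowed states. This distribution satisfies the hypothesis of (K2), so the component is $O(g/\ell)$. Altogether,

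$$\Big|\sqrt{I[\chi]}-\sqrt{\langle\Phi,H_0\Phi\rangle/N}\Big|\le C\varepsilon\ell^{-1/2}+C_\ell\varepsilon^{9/8}.$$

Taking $\ell=\ell_0$ shows that both square roots are $O(\varepsilon)$. Choosing first $\ell$ large and then $\varepsilon_0$ small proves (16). ∎

We draw three consequences.

**Combination of the mechanisms.** Write $\Phi=t_s\Phi_s+t_w\Phi_w+g\Phi_C$. Every component of $\Phi_w$ contains two charged molecules, so it is orthogonal to the other two vectors. The cross term between $\Phi_s$ and $\Phi_C$ is linear in the $\xi_{ij}$. Let these be independent of each other and of the orientations, with mean zero and variance one. Since (16) is uniform in the sample, it can be averaged:

$$\overline{I[\chi]}=t_s^2I_s+t_w^2I_w+g^2I_C+o(\varepsilon^2). \tag{20}$$

At leading order the mechanisms therefore add without reinforcing each other. The coefficient $I_s$ is that of the free molecule. It is an icosahedrally invariant quadratic form in $\mathbf e$, and so is independent of orientation.

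**Hopping.** Different contacts put the charges on different pairs of molecules and give orthogonal vectors. Hence

$$I_w=N^{-1}\sum_{\text{contacts }AB}I_{AB},$$

where $I_{AB}$ is obtained from (15) for the isolated dimer. Orientational disorder affects $I_w$ only through the distribution of single-contact geometries. With nearest-neighbor contacts, $I_w$ never exceeds six times the largest dimer value.

All of this weight lies at the CT energies of $H_0$. In a window containing no such energy, $I_w=0$. Thus hopping does not activate an isolated forbidden Frenkel line at order $t_w^2$.

**Orientational disorder and even excitons.** Below twice the lowest singlet energy, $g^2I_C=N^{-1}\sum_{A\beta}\omega_\beta\chi(\omega_\beta)^2|m_{A\beta}|^2$. Let $\beta$ have even parity, as the HOMO-LUMO excitons do. Expand (19) in Cartesian moments about the molecular centers.

The induced charge $\gamma$ is odd under inversion, so its even moments vanish. Its first and third moments are obtained by contracting $\mathbf e$ with invariant tensors of rank two and four. The lowest nonconstant icosahedral harmonic has degree six,¹⁴ so both tensors are isotropic. These two moments are thus the same on every molecule, whatever its orientation.

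The transition charge $\langle\beta|q_i|0\rangle$ is even. The contributions of those two moments therefore cancel exactly between each molecule and its inverse image through $A$. The Taylor remainder starts with the fifth moment of $\gamma$ and the second moment of the transition charge, and so involves $\nabla^7w$. For nearest-neighbor spacing $D$, with the molecule fixed,

$$m_{A\beta}=O(gD^{-8}),\qquad|m_{A\beta}|^2=O(g^2D^{-16}) \tag{21}$$

for every arrangement of orientations. A generic quadrupole-dipole coupling would give a strength of order $D^{-8}$. If the arrangement is centrosymmetric about $A$, as in the ordered low-temperature phase, the cancellation is complete and $m_{A\beta}=0$.

## SUMMARY

For a weakly coupled crystal of closed-shell C₆₀ molecules, we have proved that light creates Frenkel excitons, up to a weight $O(\varepsilon^2)$. We have also obtained the forbidden absorption exactly at leading order. Both results include all electron correlation and the full Coulomb tail, and they hold uniformly in crystal size, orientations, and bond disorder.

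At this order the two suggestions of Ref. 2 have definite answers. Combining lattice fluctuations with intermolecular coupling gives only the sum of their strengths. Orientational disorder acts through the statistics of single contacts and through multipole couplings, which for even excitons are strongly suppressed.

The theorems are asymptotic. We have not evaluated the constants or shown that the errors are small at $g=1$, where the Coulomb interaction shifts the CT energies substantially. The numerical strength of the 2.8 eV band, and the existence of a spectral gap in the infinite Coulomb crystal, are not settled here.
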